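# Potts Correlations and the Self-Dual Point on Uniform Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-cluster model with cluster weight $q\ge1$ is studied on a uniform planar map in the quenched setting, where the map is sampled first and is not reweighted. We show that for every $p$ above the self-dual point $\sqrt q/(1+\sqrt q)$, with high probability *every* two vertices of a map with $n$ edges are connected with probability at least $\exp(-C\log^8 n)$. Dually, below the self-dual point an interface between any two faces has polylogarithmic free energy. For $q\le2$, and so for the Ising model at Onsager's temperature, both statements hold at the self-dual point itself. Similar bounds hold a.s. on the uniform infinite planar map.

The proof uses a peeling process steered by correlations, and a comparison of wired and free measures that is valid on every finite graph. We do not prove that an infinite cluster exists for every $p$ above the self-dual point.

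## 1 Introduction

Angel [A] revealed the uniform infinite planar triangulation one face at a time, and used this peeling process to show that its critical probability for site percolation is $1/2$. The method has since given many other thresholds [AC, MN, R]. In particular, Ménard and Nolin [MN] proved that bond percolation on the uniform infinite planar map (UIPM) has $p_c=1/2$, as the self-duality of that map suggests. These arguments work because exploring a cluster gives no information about the unexplored part of the map.

An interacting model can be put on a random map in two ways. In the *annealed* setting the map is reweighted by the partition function. This changes the law of the map, and leads to exact solutions [BK, Sh, AMS, CT]. In the *quenched* setting the model lives on the uniform map itself. The joint weight then contains the inverse of the partition function, and no enumeration is available. Peeling along a cluster also fails, since the state of an edge depends on the unexplored part of the map.

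The quenched model has been studied numerically, notably by Janke and Johnston [JJ], and a phase transition is known to exist on causal triangulations [KY]. On the UIPM, comparison with Bernoulli percolation places the critical point of the random-cluster model in $[1/2,\,q/(q+1)]$. For $q>1$ we know of no earlier lower bound on typical correlations inside this interval, beyond the trivial one that is exponential in the distance. The expected critical point is
$$p_{sd}=\frac{\sqrt q}{1+\sqrt q}.$$
On the square lattice this is a theorem [BD, DRT], but the proofs use symmetries that a sample of the UIPM does not have.

Here we prove that correlations decay at most quasi-polynomially at every $p>p_{sd}$, and that dual correlations do so at every $p<p_{sd}$.

Duality only says that a given region is easy to cross for half of the maps. To get a statement about almost all maps we try again after each failure, in the spirit of [GM]. For the tries to be independent, a failure must be recognizable from the explored part alone. For the Ising model this is what the Simon–Lieb inequality [S, L] provides.

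Section 2 gives a substitute for that inequality for all $q\ge1$. In Section 3 it is used to construct a peeling process that advances with probability bounded away from 0. Section 4 repeats this process to connect any two boundary points of a free quadrangulation. Sections 5 and 6 treat the finite map and the UIPM.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $q$ and on the exponent $\alpha$ below.

### 1.1 Main Results

Fix $q\ge1$. The (free) random-cluster measure $\phi_{G,p}$ on a finite graph $G$ gives a set $\omega$ of open edges probability proportional to $(p/(1-p))^{|\omega|}q^{k(\omega)}$, where $k(\omega)$ is the number of clusters. For integer $q\ge 2$ and $p=1-e^{-\beta}$, the probability $\phi_{G,p}(x\leftrightarrow y)$ is the spin correlation of the $q$-state Potts model.

Let $M_n$ be a uniform rooted planar map with $n$ edges. Distances in $M_n$ are of order $n^{1/4}$.

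**Theorem 1.1.** *Let $q\ge1$ and $\alpha>0$. There is a $C$ such that for all $p\in(p_{sd},1)$ and $n\ge2$, with probability at least $1-n^{-\alpha}$, every two vertices $x,y$ of $M_n$ satisfy*
$$\phi_{M_n,p}(x\leftrightarrow y)\ge\exp\Big(-\frac{C\log^8n}{p-p_{sd}}\Big).$$

Let $M_\infty$ be the UIPM, the local limit of $M_n$, and let $\phi_{M_\infty,p}$ be the limit of the free measures on its finite subgraphs.

**Theorem 1.2.** *Let $q\ge1$ and $p>p_{sd}$. There is a $C=C(p,q)$ such that a.s., for all large $r$, every two vertices $x,y$ within distance $r$ of the root satisfy*
$$\phi_{M_\infty,p}(x\leftrightarrow y)\ge\exp(-C\log^{10}r).$$

**Theorem 1.3.** *If $1\le q\le2$, both theorems hold at $p=p_{sd}$, with the lower bounds $\exp(-C\log^6n)$ and $\exp(-C\log^6r)$.*

Thus at Onsager's temperature the quenched Ising model has infinite correlation length a.s., and not only on average. Even stretched exponential decay is excluded, although that is the typical behaviour at the self-dual point of strongly disordered Ising models such as the McCoy–Wu model [F].

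For faces $f,g$, let $Z_{f,g}$ be the Potts partition function in which the interaction across a dual path from $f$ to $g$ is twisted by a cyclic shift of the colours. If $Z$ is the usual partition function, then $\log(Z/Z_{f,g})$ is the free energy of an interface from $f$ to $g$.

**Corollary 1.4.** *Each of the following holds with probability at least $1-n^{-\alpha}$, for some $C=C(p,q,\alpha)$.*

1. *If $q\ge2$ is an integer and $0<p<p_{sd}$, or if $q=2$ and $p=p_{sd}$, then $\log(Z/Z_{f,g})\le C\log^8n$ for all faces $f,g$ of $M_n$.*
2. *If $q\ge1$ and $p>p_{sd}$, then in a sample of $\phi_{M_n,p}$ every two vertices are joined by a path with at most $C\log^8n$ closed edges.*

These results fall short of the full analogue of Angel's theorem, which we leave open.

**Conjecture 1.5.** *For every $q>1$ the percolation threshold of $\phi_{M_\infty,p}$ is a.s. $p_{sd}$.*

We prove that a phase with exponentially decaying correlations cannot extend above $p_{sd}$, and that a phase with positive interface tension cannot extend below it. We do not exclude an interval around $p_{sd}$ in which primal and dual correlations both decay slowly.

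### 1.2 Further Background

#### 1.2.1 Counting Quadrangulations

The facts in this subsection and the next may be found in [Bu, Cu].

A *quadrangulation of perimeter $2\ell$* is a planar map with an external face of degree $2\ell$, not necessarily simple, whose other faces have degree 4. It is rooted at a corner of the external face. Its vertices are properly coloured black and white, with the root black. We write $|Q|$ for the number of internal faces.

Let $G(Q)$ be the graph on the black vertices whose edges are the black diagonals of the internal faces. Define $G^*(Q)$ likewise from the white vertices. For $\ell=1$ and $|Q|=n\ge1$, the correspondence $Q\mapsto G(Q)$ is Tutte's bijection with rooted maps having $n$ edges, and $G^*(Q)$ is the dual map.

The number of quadrangulations of perimeter $2\ell$ with $n$ internal faces is
$$\frac{3^n(2\ell)!\,(2n+\ell-1)!}{\ell!\,(\ell-1)!\,n!\,(n+\ell+1)!}.$$
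Put
$$w_\ell=\frac{2\cdot4^{-\ell}}{(\ell+1)(\ell+2)}\binom{2\ell}{\ell},\qquad h_\ell=\ell\,4^{-\ell}\binom{2\ell}{\ell}.$$
The sequence $w_\ell$ decreases from $w_0=1$, and
$$w_\ell\sim c\ell^{-5/2},\qquad h_\ell\sim c\ell^{1/2},\qquad\sum_{j\ge0}w_j=\frac43,\qquad\sum_{j\ge0}(j+1)w_j=\frac83.\tag{1.1}$$

The *free distribution* $\mathbb P_\ell$ gives $Q$ probability $12^{-|Q|}/(8^\ell w_\ell)$. It satisfies
$$\mathbb P_1(|Q|=n)\sim cn^{-5/2},\qquad \mathbb E_\ell|Q|=\ell(\ell+1)/2.\tag{1.2}$$
Let $\mathbb P^\infty_\ell$ be the local limit of $\mathbb P_\ell$ conditioned on $|Q|=n\to\infty$. Under $\mathbb P_1^\infty$, the map $G(Q)$ is the UIPM. Both $\mathbb P_\ell$ and $\mathbb P_\ell^\infty$ are invariant under reflection and under moving the root along the boundary. Moving it by an odd amount exchanges the colours.

#### 1.2.2 Locality

We use Budd's form of the peeling process. An *explored map* $\mathfrak e$ of $Q$ consists of the external face, the quadrangles found so far, and *holes* with disjoint simple boundaries. The edges and vertices of a hole are its *sides* and *corners*. Gluing a quadrangulation into each hole recovers $Q$; this may identify sides and corners of that hole.

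At the start, $\mathfrak e$ is a cycle of length $2\ell$ around one hole. The graph $G(\mathfrak e)$ is formed from the black vertices and the quadrangles found so far.

**Proposition 1.6.** *Under a free distribution, peeling a side $e$ of a hole of perimeter $2\ell$ has the following outcomes.*

- *With probability $\frac23w_{\ell+1}/w_\ell$, a quadrangle with two new corners is attached to $e$.*
- *For each $j+j'=\ell-1$, with probability $\frac18w_jw_{j'}/w_\ell$, the side $e$ is glued to another side, leaving holes of perimeters $2j$ on its left and $2j'$ on its right. A hole of perimeter 0 is closed.*

*The side to be peeled may be any function of the past. At any stopping time, given the past, the holes contain independent free quadrangulations.*

*The same holds under $\mathbb P^\infty_\ell$, except that one hole contains an infinite quadrangulation, with the law $\mathbb P^\infty$ of its perimeter. In the probabilities, $w$ is replaced by $h$ for that hole.*

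#### 1.2.3 Random-Cluster Measures

Write
$$D_{G,p}(x,y)=-\log\phi_{G,p}(x\leftrightarrow y),$$
and let $D_{G,p}(A,B)$ be the minimum over $x\in A$, $y\in B$. For infinite $G$, take the infimum over finite subgraphs. Let $G/A$ be $G$ with the vertices of $A$ identified, and let $G/A,B$ have each of $A$ and $B$ identified separately. Set $\kappa=\log(1+\sqrt q)$. The following facts are standard (see [G]).

**Fact 1.7.**

1. *The probability of an increasing event grows when $p$ is raised, when edges are added, and when vertices are identified.*
2. *By the FKG inequality, $D$ satisfies the triangle inequality. If $p\ge p_{sd}$, neighbouring vertices have $D\le\kappa$.*
3. *Given the cluster of a vertex, the edges not touching it have the free measure of the remaining graph.*
4. *Let $H_E$ be the least number of edges that must be changed for the event $E$ to occur, and let $s<p$. If $E$ is increasing, then $\phi_{G,s}(E)\le\exp(-4(p-s)\phi_{G,p}(H_E))$. If $E$ is decreasing, then $\phi_{G,p}(E)\le\exp(-4(p-s)\phi_{G,s}(H_E))$.*

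The last part is the integrated form of the Grimmett–Piza inequality [GP],
$$\Big|\frac d{dp}\log\phi_{G,p}(E)\Big|\ge\frac{\phi_{G,p}(H_E)}{p(1-p)}.$$

## 2 Wired and Free Boundaries

The unexplored part of a map can at most wire the boundary of the explored part. We show that whatever can be connected with the help of such a wiring can be connected without it, at a polylogarithmic cost. Planarity is not used here. Let $\bar p=(1+p_{sd})/2$.

**Proposition 2.1.** *Let $G$ have at most $n\ge8$ vertices and at most $n$ edges, let $u\ge\log n$, and let $p_{sd}\le s\le\bar p$. Suppose that the vertex sets $A,B$ satisfy*
$$\phi_{G/A,B,\,s}(A\leftrightarrow B)\ge e^{-u}.$$
*Then for every $p\in(s,\bar p]$,*
$$D_{G,p}(A,B)\le\frac{Cu\log^2n}{p-s}.$$
*If $q\le2$, then also $D_{G,s}(A,B)\le Cu$.*

**Note.** For $q>4$ the change of parameter is necessary. On the square lattice at $p_{sd}$ the wired measure percolates, while the free measure decays exponentially [DGHMT].

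The proof follows the number of disjoint open paths that leave the wired set. If there are $k$ of them at some distance, they can be cut at a cost of order $k\log n$, and beyond the cut the measure is free. There it costs much more than that for half of them to continue. Weighing a boundary cost against a bulk gain is a familiar device, as in [AW].

*Proof.* We may assume that $A$ and $B$ are disjoint, and discard the components of $G$ that do not meet $W=A\cup B$. Let $\lambda(v)=D_{G,p}(v,W)$. Then $|\lambda(v)-\lambda(v')|\le D_{G,p}(v,v')$, which is at most $\kappa$ for neighbours. Set
$$M=\frac{C_1u\log n}{p-s},$$
where $C_1$ is large. In particular $M\ge\max(2\kappa,8\log n)$. All paths below are paths in $G$.

*The free measure.* Let $\mathcal C_k(a)$ be the event that there are $k$ edge-disjoint open paths from $\{\lambda\le a\}$ to $\{\lambda\ge a+M\}$. By a union bound, with $\phi_{G,p}$-probability at least $1/2$, no two vertices with $D_{G,p}\ge4\log n$ are connected. In that case a path between the two sets with $h$ closed edges satisfies
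$$M\le4(h+1)\log n+h\kappa,$$
so $h\ge cM/\log n$. Creating $k$ edge-disjoint paths then requires opening at least $ckM/\log n$ edges. By Fact 1.7(4),
$$\phi_{G,s}(\mathcal C_k(a))\le e^{-cC_1uk},\tag{2.1}$$
where $c$ does not depend on $C_1$.

*The wired measure.* Let $V_j=\{\lambda\ge2jM\}$ for $j\ge1$, and let $F_j$ be the largest number of edge-disjoint open paths from $W$ to $V_j$. For $k\ge1$ consider a configuration $\omega$ in the event
$$\mathcal B_{j,k}=\{F_j=k,\ F_{j+1}\ge k/2\}.$$
By Menger's theorem there are $k$ open edges whose removal separates $W$ from $V_j$. We may take each of them to have an endpoint on the side of $W$, so that both its endpoints have $\lambda<2jM+\kappa$. Close these edges and call the result $\omega'$.

In $\omega'$, the set $\mathcal K$ of vertices connected to $W$ avoids $V_j$. Take $\lceil k/2\rceil$ edge-disjoint open paths of $\omega$ from $W$ to $V_{j+1}$. From each, keep the part that starts just after its last vertex with $\lambda<2jM+\kappa$. These parts start in $\{\lambda\le2jM+2\kappa\}$, lie in $V_j$, and remain open in $\omega'$. So in $\omega'$ the event $\mathcal C_{\lceil k/2\rceil}(2jM+2\kappa)$ occurs off $\mathcal K$.

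By Fact 1.7(1),(3) and (2.1), the configurations $\omega'$ with this property have total $\phi_{G/W,s}$-probability at most $e^{-cC_1uk/2}$. Each arises from at most $n^k$ configurations $\omega$, and the weight of $\omega$ is at most $(s/(1-s))^k$ times that of $\omega'$. Hence for large $C_1$,
$$\phi_{G/W,s}(\mathcal B_{j,k})\le(Cn)^ke^{-cC_1uk/2}\le e^{-3uk}.$$

Let $J=\lceil\log_2n\rceil+2$. The sequence $F_j$ is non-increasing and $F_1\le n$. So if $F_J\ge1$, then some $\mathcal B_{j,k}$ with $j<J$ occurs. Therefore
$$\phi_{G/W,s}(F_J\ge1)\le2Je^{-3u}<e^{-u}.$$

On the other hand, an open path from $A$ to $B$ has $\phi_{G/W,s}$-probability at least $e^{-u}$. Thus some path from $A$ to $B$ avoids $V_J$. Each of its vertices is within $D_{G,p}$-distance $2JM$ of $A$ or of $B$. So it has an edge with one endpoint that close to $A$ and the other that close to $B$. This gives $D_{G,p}(A,B)\le4JM+\kappa$, the first claim.

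*The case $q\le2$.* Here every finite graph satisfies
$$\phi_{G/B,s}(a\leftrightarrow B)\le K\sum_{b\in B}\phi_{G,s}(a\leftrightarrow b).\tag{2.2}$$
For $q=1$ this is a union bound. For $q=2$ it holds with $K=1$: it is Lieb's inequality [L], applied after joining $B$ to a new vertex by infinite couplings. For $1<q<2$, Wu and Yang [WY, Lemma 2.1] prove that
$$\phi_{G,s}(a\not\leftrightarrow B)\le\phi_{G/B,s}(a\not\leftrightarrow B)^{t^2},\qquad t=(2-q)/500,$$
which gives (2.2) with $K=t^{-2}$.

Applying (2.2) once for $B$ and once for $A$ yields $e^{-u}\le K^2n^2e^{-D_{G,s}(A,B)}$. ∎

The proposition will be used through the following observation. Let $\mathfrak e$ be an explored map of a finite $Q$ with a single hole, and let $B$ be the set of black corners of the hole. For a set $A$ of black vertices of $\mathfrak e$ and for $B'\subset B$,
$$\phi_{G(Q)/A,B',\,s}(A\leftrightarrow B')\le\phi_{G(\mathfrak e)/A,B,\,s}(A\leftrightarrow B).\tag{2.3}$$
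To see this, identify $B$ and all the unexplored black vertices to a single vertex. The unexplored edges become loops and play no role.

## 3 A Growth Process

In Sections 3–5 we work in one of two cases:

- **Case I:** $q\ge1$ and $p\in(p_{sd},\bar p]$.
- **Case II:** $q\le2$ and $p=p_{sd}$.

Fix a large integer $N$. Let $\Lambda$ be the bound of Proposition 2.1 for $n=N^4$, $u=\log n$ and $s=p_{sd}$. Thus $\Lambda=C\log^3N/(p-p_{sd})$ in Case I and $\Lambda=C\log N$ in Case II. The constants in these sections do not depend on $p$.

**Definition 3.1.** Two vertices of a quadrangulation or an explored map are *linked* if either

- they are adjacent, or
- they are black, are at graph distance at most $N^2$, and have $D\le\Lambda$ in the black graph at parameter $p$.

Let $\rho(x,y)$ be the least number of links in a chain from $x$ to $y$.

By Fact 1.7(1), a link in an explored map of $Q$, or in the quadrangulation inside one of its holes, is also a link in $Q$ (unless its ends are identified).

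Let $Q$ have perimeter 2. Two black neighbours of a white vertex of degree $\Delta$ are joined by at most $\Delta$ edges of $G(Q)$. So if $x,y$ are black, $\rho(x,y)\le k$, and all degrees within distance $kN^2$ of $x$ are at most $\Delta$, then
$$D_{G(Q),p}(x,y)\le k(\Lambda+\kappa\Delta).\tag{3.1}$$
Our task is therefore to bound $\rho$.

### Exploring the line

It is convenient to compare peeling with a process that has independent steps. Take a hole whose boundary is the path $\mathbb Z$, with the even corners black. When a side is peeled, a quadrangle is attached with probability $2/3$. For each $j\ge0$ and each of the two directions, with probability $w_j/8$ the side is glued to the one separated from it by $2j$ sides. The enclosed hole is then filled at once with a sample of $\mathbb P_j$. Call the law of this process $\mathbb H$.

Let $S_t$ be the net change in the number of sides after $t$ steps. Whichever sides are peeled, $S_t$ is a random walk with steps $2$ and $-2(j+1)$. By (1.1) the steps have mean zero and tails of order $k^{-3/2}$. Truncating them at $v$ and applying Kolmogorov's inequality gives
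$$\mathbb H\Big(\max_{i\le t}|S_i|\ge v\Big)\le Ctv^{-3/2}.\tag{3.2}$$

Now take a hole of perimeter $2\ell$ with a marked corner $y$. Cut its boundary at $y$ and identify it with an interval $[y^-,y^+]\subset\mathbb Z$, respecting colours. Explore it, always keeping the hole that contains $y$ and revealing the contents of the other.

**Lemma 3.2.** *A finite history on the line that does not reach $y^-$ or $y^+$ is also a history of this exploration. If it has $t$ steps and $\ell'=\ell+S_t/2$, then its probability under $\mathbb P_\ell$ is $w_{\ell'}/w_\ell$ times its probability under $\mathbb H$. Under $\mathbb P^\infty_\ell$ the factor is $h_{\ell'}/h_\ell$.*

*Proof.* For one step this is Proposition 1.6, and the factors telescope. ∎

We shall start with an interval of *active* corners, and only peel sides that have an active endpoint. After each step, the endpoints of the peeled side become active, as do any corners created by the new quadrangle or by the gluing. A corner that becomes active is within distance 2 of each endpoint of the peeled side.

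By induction, the active corners form an interval of the hole. The remaining corners are original corners that have not been touched. On the line these are the integers outside an interval $[X_t^-,X_t^+]$, and
$$\#\{\text{active corners}\}=X^+_t-X^-_t+1+S_t.\tag{3.3}$$
A step moves each of $X^\pm$ by at most $|S_{t+1}-S_t|$.

### Crossing

Self-duality enters the proofs of the theorems only through the next lemma. Let $m$ be odd and let $Q$ have perimeter $4m$. Number the boundary corners from the root and divide them into arcs $I_k=[km,km+m-1]$, $k=0,\dots,3$. Let $A_0,A_2$ be the black corners of $I_0,I_2$, and let $A_1,A_3$ be the white corners of $I_1,I_3$. Define
$$\chi=\phi_{G(Q)/A_0,A_2,\,p_{sd}}(A_0\leftrightarrow A_2),\qquad\chi^*=\phi_{G^*(Q)/A_1,A_3,\,p_{sd}}(A_1\leftrightarrow A_3).$$

**Lemma 3.3.** $\mathbb P_{2m}(\chi\ge1/(2q))\ge1/2$.

*Proof.* For a set $\omega$ of black diagonals, let $\omega^*$ consist of the white diagonals of the other faces. Let $E$ be the event that $\omega$ joins $A_0$ to $A_2$. By planarity, $\omega^*$ joins $A_1$ to $A_3$ exactly when $E$ fails.

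Let $k,k^*$ count the clusters in the two graphs above. Draw the identifications of $A_0$ and of $A_2$ as two stars in the external face. Together with $\omega$ they form a plane graph with $k(\omega)$ components and $k^*(\omega^*)-\mathbf 1_E$ faces. By Euler's formula,
$$\sqrt q^{\,|\omega|}q^{k(\omega)}=\text{const}\cdot\sqrt q^{\,|\omega^*|}q^{k^*(\omega^*)-\mathbf 1_E}.$$
Hence $1-\chi\le q\chi^*$, so $\max(\chi,\chi^*)\ge1/(2q)$. Moving the root by $m$ exchanges the colours, and shows that $\chi$ and $\chi^*$ have the same law. ∎

The exploration in the next lemma will be called an *attempt of size $m$*.

**Lemma 3.4.** *There are $c_0>0$ and $m_0\ge12$ such that for every odd $m\in[m_0,N]$ the line can be explored, starting from the active interval $I=[0,m-1]$ and stopping at a time $T\le m^{3/2}$, so that:*

1. *every peeled side has an active endpoint at $\rho$-distance at most 1 from $I$ in the current explored map;*
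2. *$-m/3<X_t^-$ and $X^+_t<m-1+m/3$ for all $t<T$;*
3. *$\mathbb H(X^+_T\ge m-1+m/3)\ge c_0$.*

*Proof.* Let $A_0$ be the set of black corners of $I$, and let $\mathfrak e_t$ be the explored map at time $t$. Call a side *eligible* if its black endpoint $v$ satisfies
$$D_{G(\mathfrak e_t),p}(A_0,v)\le\Lambda.$$
Always peel the leftmost eligible side. For small constants $\gamma,\delta$, stop at the first time $T$ at which one of the following holds:

- (a) no side is eligible;
- (b) $X^-\le-m/3$ or $X^+\ge m-1+m/3$;
- (c) $\lfloor\delta m^{3/2}\rfloor$ steps have been made;
- (d) $|S|>\gamma m$.

A black corner that is not active is isolated in $G(\mathfrak e_t)$, so the endpoint $v$ above is active. It is therefore within graph distance $m+2m^{3/2}\le N^2$ of every corner of $I$. This proves (1), and (2) is immediate.

We first show that the process often stops by (b) or (c). Call a history *calm* if (d) does not occur. Run the same exploration under $\mathbb P_{2m}$, with $I=I_0$ and with the middle corner of $I_2$ marked. If $\gamma\le1/10$, a calm history does not reach $I_2$.

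Choose $\gamma$ so small that, for large $m$, the factor in Lemma 3.2 lies in $[7/8,2]$ for every calm history. Then use (3.2) to choose $\delta$ so that $\mathbb H(\text{calm})\ge7/8$. Thus $\mathbb P_{2m}(\text{calm})\ge49/64$. By Lemma 3.3 and (1.2), for large $m$,
$$\mathbb P_{2m}\big(\text{calm},\ \chi\ge1/(2q),\ |Q|\le m^3\big)\ge1/4.$$

On this event $G(\mathfrak e_T)$ has at most $N^4$ vertices and edges, and $A_2$ is contained in the set $B$ of black corners of the hole. By (2.3),
$$\phi_{G(\mathfrak e_T)/A_0,B,\,p_{sd}}(A_0\leftrightarrow B)\ge\chi\ge N^{-4}.$$
Proposition 2.1 gives $D_{G(\mathfrak e_T),p}(A_0,B)\le\Lambda$, so some side is eligible. The process has therefore stopped by (b) or (c). Returning to the line by Lemma 3.2,
$$\mathbb H(\text{(b) holds at }T)+\mathbb H(\text{(c) holds at }T)\ge1/8.\tag{3.4}$$

Let $E^+=\{X_T^+\ge m-1+m/3\}$ and $E^-=\{X_T^-\le-m/3\}$. Before time $T$, there are at most $2m$ sides between the peeled side and the original corner $\lceil m-1+m/3\rceil$. So at each step, a gluing to the right over $2m$ or more sides ends the attempt and causes $E^+$. Such a gluing has probability at least $cm^{-3/2}$. Summing over the steps,
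$$\mathbb H(E^+)\ge cm^{-3/2}\,\mathbb E_{\mathbb H}T\ge c\delta\,\mathbb H(\text{(c) holds at }T).$$
Together with (3.4), this shows that one of $E^+,E^-$ has probability at least some $c_0>0$. If it is $E^-$, use instead the mirror image of the rule under $i\mapsto m-1-i$, which preserves the colours and $\mathbb H$. ∎

## 4 Boundary Correlations

A single attempt succeeds only with probability $c_0$. However, the corners that it activates are within three links of the old active ones even when it fails, and the unexplored part is fresh. We use this to move along the boundary.

**Proposition 4.1.** *Let $x,y$ be boundary corners at distance at most $N$ along a boundary of length $2\ell$. Under both $\mathbb P_\ell$ and $\mathbb P^\infty_\ell$, for every integer $k\ge1$,*
$$\mathbb P\big(\rho(x,y)>Ck\log^3N\big)\le(1-c)^k.$$

The attempts will be small compared with both the active interval and the distance to $y$. If the smaller of these is about $K$, then $1/\varepsilon$ attempts of size $\varepsilon K$ advance a distance of order $K$. They take only $\varepsilon^{1/2}K^{3/2}$ steps, too few for the boundary length to fluctuate on scale $K$.

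*Proof.* After a reflection, we may identify the boundary with $[y^-,y^+]$, where $y^+=x+R$ and $R\le\min(\ell,N)$. Put
$$\varepsilon=c_1\log^{-2}N,\qquad k_0=\lceil4m_0/\varepsilon\rceil,$$
with $c_1$ small. If $R\le k_0$ there is nothing to prove. Otherwise declare the corners in $[x-k_0+1,x]$ active. This interval does not contain $y^-$. Write $X=X^+-x$.

*A run on the line.* A run is a sequence of stages. It ends successfully if $R-X\le k_0$ when a stage is due to start. Otherwise set
$$K=\min(k_0+X,\ R-X)$$
and choose an odd $m\in[\varepsilon K/2,\varepsilon K]$. Note that $m_0\le m\le N$.

The stage consists of repeated attempts of size $m$. Each treats the current hole as a new line, with $I$ the $m$ corners ending at the rightmost active black corner. The stage is complete when, at the end of an attempt, $X$ has grown by at least $K/4$ since the start of the stage. The run *fails*, and is stopped at once, if either

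- $S$ differs by more than $K/40$ from its value at the start of the stage, or
- $\lceil8/(c_0\varepsilon)\rceil$ attempts have not completed the stage.

We check by induction that, until a failure, the attempts are well defined, $X^-$ does not move, and $y^+$ is not reached. Let $X_0$ be the value of $X$ at the start of the current stage. Each earlier stage changed $S$ by at most a tenth of its gain in $X$. So
$$|S|\le X_0/10+K/40\le(k_0+X_0)/8.\tag{4.1}$$
By (3.3) there are at least $7K/8$ active corners, so $I$ consists of active corners.

By Lemma 3.4(2), an attempt touches only corners within
$$\tfrac43m+\tfrac1{20}K+1\le K/4$$
of the right end of the active interval. Hence $X^-$ does not move. Also, the stage increases $X$ by less than $K/2$, so $y^+$ is not reached.

Each completed stage multiplies $k_0+X$ by at least $5/4$, or multiplies $R-X$ by at most $3/4$. So a run has at most $C\log N$ stages and at most $C\varepsilon^{-1}\log N$ attempts.

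*The probability of failure.* Given the past, an attempt increases $X$ by at least $m/3-1\ge\varepsilon K/8$ with probability at least $c_0$. By Chebyshev's inequality for a binomial variable, the second kind of failure has probability at most $C\varepsilon$ in each stage.

A stage has at most $C\varepsilon^{1/2}K^{3/2}$ steps. By (3.2), the first kind of failure has probability at most $C\varepsilon^{1/2}$ in each stage. These constants do not depend on $c_1$. We fix $c_1$ so small that
$$\mathbb H(\text{the run fails})\le C\varepsilon^{1/2}\log N\le1/2.$$

*A run in the quadrangulation.* Perform the same run under $\mathbb P_\ell$ or $\mathbb P^\infty_\ell$, keeping the hole that contains $y$. Stop it also if $y$ becomes active, or if a gluing separates $y$ from the infinite part.

A successful history on the line does not reach $y^\pm$, and by (4.1) it ends with $|S|\le\ell/4$. By Lemma 3.2 and (1.1), the run succeeds with probability at least $c$.

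By Lemma 3.4(1), each attempt increases the largest $\rho$-distance from $x$ to an active corner by at most 3. So however the run ends, every active corner is within $\rho$-distance $C\log^3N$ of $x$. If the run succeeds, or if $y$ becomes active, then $\rho(x,y)\le C\log^3N+k_0$.

Otherwise the hole containing $y$ has an active corner $x'$ at boundary distance at most $R$ from $y$, namely the first active corner met when going from $y$ towards $x$. Given the past, the contents of this hole have law $\mathbb P_{\ell'}$ or $\mathbb P^\infty_{\ell'}$ for some $\ell'$. Start a new run in it, from $x'$ to $y$.

The probability that $k$ runs in a row fail is at most $(1-c)^k$, and each run adds at most $C\log^3N$ links. ∎

## 5 Correlations in the Finite Map

To pass from the boundary to the interior, we reach every vertex through a short chain of holes in which consecutive holes share a vertex.

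A *round* in a hole with a marked corner $z$ is the following exploration. If the hole containing $z$ has perimeter $2\ell$, peel its $\ell$-th side counted from $z$. After a gluing, put the part not containing $z$ aside unexplored. If that part is not closed, call it a *child*, and mark its corner formed by the gluing. The round ends when the hole containing $z$ is closed.

Under $\mathbb P_1$, perform a round with the root corner marked, then a round in each child, and so on. This reveals all of $Q$.

**Lemma 5.1.** *There is a $\theta>1$ such that a child of generation $k$ exists with probability at most $6\theta^{-k}$.*

We use a weight on holes of the kind studied in [BBCK].

*Proof.* Let $f(\ell)=1/w_\ell$ for $\ell\ge1$ and $f(0)=0$. Consider one step of a round in a hole of perimeter $2\ell$. There are $\ell$ possible gluings. In each, the part put aside has perimeter $2j$ and the part containing $z$ has perimeter $2j'$, where $j+j'=\ell-1$ and $j\le j'$. Over all the gluings, each of $0,\dots,\ell-1$ occurs exactly twice as $j$ or $j'$.

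Let $Y$ be the weight $f$ of the hole containing $z$ after the step, plus $\theta$ times the weight of the new child, if there is one. By Proposition 1.6 and (1.1),
$$w_\ell\,\mathbb EY\le\frac23+\frac18\sum_{\text{gluings}}(w_j+\theta w_{j'})\le1-\frac14\sum_{i\ge\ell}w_i+\frac{\theta-1}4\sum_{i\ge(\ell-1)/2}w_i.$$
The last two sums are both of order $\ell^{-3/2}$. So for $\theta$ close enough to 1 we have $\mathbb EY\le f(\ell)$ for every $\ell$.

Thus the weight of the hole containing $z$, plus $\theta$ times the total weight of the children so far, is a non-negative supermartingale. The children of a hole therefore have expected total weight at most $\theta^{-1}$ times its own. Generation $k$ has expected weight at most $\theta^{-k}f(1)=6\theta^{-k}$, and every child has weight at least 1. ∎

**Proposition 5.2.** *For every $\alpha$ there is a $C$ with the following property. Call $Q$ good if all its degrees are at most $C\log N$ and every two black vertices satisfy $D_{G(Q),p}\le C\Lambda\log^5N$. Then for large $N$,*
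$$\mathbb P_1(|Q|<N\text{ and }Q\text{ is not good})\le N^{-\alpha}.$$

*Proof.* We first bound the degrees. Repeatedly peel a side at the root corner. At each step, with probability $w_{\ell-1}/(8w_\ell)\ge1/8$, it is glued to the other side at that corner, which completes the root vertex. Each step adds at most three edges. So the root has degree more than $3k+2$ with probability at most $(7/8)^k$.

Given $|Q|=n$, closing the external face gives a uniform quadrangulation of the sphere, whose law is invariant under re-rooting. A union bound over its $4n$ oriented edges gives the claim on degrees.

Now explore $Q$ by rounds, taken in some fixed order. Each step reveals a face or an edge of $Q$. So if $|Q|<N$, there are at most $3N$ steps, and every hole has perimeter at most $2N$.

Each step produces at most two holes, and given the past their contents are free quadrangulations. Apply Proposition 4.1, with $k$ a large multiple of $\log N$, to every pair of corners of every hole of perimeter at most $2N$ arising in the first $3N$ steps. Combine this with Lemma 5.1. On the event $|Q|<N$, except with probability $N^{-\alpha-1}$:

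- any two corners of any hole of the exploration are at $\rho$-distance at most $C\log^4N$;
- there are at most $C\log N$ generations.

Every vertex of $Q$, when it is first found, lies on a common hole with the marked corner of the current round. The marked corner of a child lay, one step earlier, on a common hole with the marked corner of its parent. So every vertex is within $\rho$-distance $C\log^5N$ of the root. Now apply (3.1). ∎

*Proof of Theorem 1.1 and of the finite part of Theorem 1.3.* By monotonicity we may assume that $p\le\bar p$. Apply Proposition 5.2 with $N=n+1$ and exponent $\alpha+3$, and condition on $|Q|=n$. By (1.2) this event has probability at least $cn^{-5/2}$, and on it $G(Q)$ has the law of $M_n$. Small values of $n$ are covered by enlarging $C$. ∎

*Proof of Corollary 1.4.* For (1), the random-cluster expansion shows that $Z_{f,g}/Z$ is the probability that no open cycle separates $f$ from $g$. This is the probability that $f$ and $g$ are connected in the dual configuration. That configuration has the random-cluster law on the dual map, with a parameter $p^*$ that exceeds $p_{sd}$ if $p<p_{sd}$ and equals it if $p=p_{sd}$. The dual map is uniform, so Theorem 1.1 or 1.3 applies.

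For (2), choose $p_{sd}<p_1<p_2<p$. Let $H$ be the least number of closed edges on a path from $x$ to $y$. Suppose that the map satisfies Theorem 1.1 at $p_1$, with exponent $\alpha+1$. By Fact 1.7(4),
$$\phi_{M_n,p_2}(H)\le\frac{D_{M_n,p_1}(x,y)}{4(p_2-p_1)}\le k/2,\qquad k=C\log^8n.$$
Closing an edge raises $H$ by at most 1. So the decreasing event $E=\{H\ge k\}$ has $H_E\ge k-H$. Using Fact 1.7(4) again,
$$\phi_{M_n,p}(H\ge k)\le e^{-2(p-p_2)k}.$$
A union bound over $x,y$ completes the proof. ∎

## 6 Correlations on the UIPM

We compare a large neighbourhood of the root with part of a finite map. This connects each of its vertices to its boundary. Proposition 4.1 then connects the boundary points to each other through the infinite part.

*Proof of Theorem 1.2 and of the rest of Theorem 1.3.* We may assume that we are in Case I or Case II. Constants may now depend on $p$. Let $s=(p_{sd}+p)/2$, so that $s=p$ in Case II.

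Let $Q$ have law $\mathbb P_1^\infty$. Explore it, keeping the infinite hole and filling the finite ones. At each step peel a side at a corner closest to the root in the explored map, breaking ties by a fixed rule. Stop when all corners are at distance more than $r$ from the root, and call the result $\mathfrak e_r$.

Every vertex within distance $r$ of the root in $Q$ belongs to $\mathfrak e_r$ and is not on its hole. The quadrangles of $\mathfrak e_r$ lie in the hull of radius $r+1$, whose expected number of faces is $O(r^4)$ [LL]. By Borel–Cantelli, a.s. $\mathfrak e_r$ has at most $r^6$ quadrangles for all large $r$.

Put $N=r^{13}$. Apply Proposition 5.2 at the parameter $s$ with $\alpha=4$, and let $u$ be its bound on $D$. Let $L$ be the bound of Proposition 2.1 for this $u$ and for $n=2N$. Then $L\le C\log^{10}r$ in Case I and $L\le C\log^6r$ in Case II.

Let $\mathfrak e$ be a possible value of $\mathfrak e_r$ with at most $r^6$ quadrangles. Its hole has perimeter $2\ell$ with $\ell\le r^6+1$. Let $B$ be the set of black corners of the hole. Call $\mathfrak e$ *bad* if either

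- a vertex off the hole violates the degree bound of Proposition 5.2, or
- a black vertex $v$ has $D_{G(\mathfrak e),p}(v,B)>L$.

Suppose that $\mathfrak e$ is bad and is an explored map of a finite $Q'$ with $|Q'|<N$. By (2.3) and Proposition 2.1, $Q'$ is not good.

Write $\mathfrak e\subset Q'$ if the same peeling rule produces $\mathfrak e$ in $Q'$, for some choice of which hole to keep at each gluing. By Proposition 1.6,
$$\mathbb P_1^\infty(\mathfrak e_r=\mathfrak e)=\frac{h_\ell w_1}{h_1w_\ell}\,\mathbb P_1(\mathfrak e\subset Q')\le Cr^{18}\,\mathbb P_1(\mathfrak e\subset Q',\ |Q'|<N).$$
The last step uses (1.2): the hole is filled with at most $\ell(\ell+1)$ quadrangles with probability at least $1/2$.

For a given $Q'$, the holes of distinct such maps $\mathfrak e$ contain disjoint non-empty sets of edges. So there are at most $2N$ of them when $|Q'|<N$. Summing over bad $\mathfrak e$,
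$$\mathbb P_1^\infty(\mathfrak e_r\text{ is bad})\le Cr^{18}N\cdot N^{-4},$$
which is summable. Hence a.s., for all large $r$:

- every black vertex of $\mathfrak e_r$ is within $D_{G(Q),p}$-distance $L$ of a corner of its hole;
- all degrees within distance $r$ of the root are at most $C\log r$.

Given $\mathfrak e_r$, the contents of its hole have law $\mathbb P_\ell^\infty$. Apply Proposition 4.1 at the parameter $p$, with $k$ a large multiple of $\log N$, and take a union bound over pairs. A.s., for all large $r$, every two corners of the hole are at $\rho$-distance at most $C\log^4r$.

The corners are within distance $r+2$ of the root, so these chains stay within distance $N^3$ of it. There the degrees are at most $C\log r$. By (3.1), every two black corners of the hole have $D_{G(Q),p}\le C\Lambda\log^4r$.

It follows that every two black vertices within distance $r$ of the root in $Q$ satisfy
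$$D_{G(Q),p}(x,y)\le2L+C\Lambda\log^4r.$$
This is at most $C\log^{10}r$ in Case I and at most $C\log^6r$ in Case II. Distances in $Q$ are at most twice those in $M_\infty=G(Q)$, so the theorems follow. ∎
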